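\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathrsfs,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}[1]{\overline{\mathcal{M}}_{#1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
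\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{The log canonical models of $\Mbar{6}$ up to the Chow quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct all non-trivial log canonical models $\Mbar{6}(\alpha)$ with
$\alpha \leq 1/2$ as GIT quotients of spaces of canonical curves. At this end
of the log minimal model program, they were previously known for
$\alpha \leq 97/276$. The values $3/8$ and $1/2$ give the normalized quotients
of second Hilbert points and of Chow points. All other values give good moduli
spaces of smooth stacks of Gorenstein curves. We also find all critical values
$\alpha \leq 3/8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $C \subseteq \P^5$ be the canonical model of a general complex curve of
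genus $6$, and let $V$ be the space of linear forms on $\P^5$. The quadrics
containing $C$ form a $6$-dimensional space $I \subseteq \Sym^2 V$. Their
linear syzygies involve only a $5$-dimensional subspace $P$, which cuts out a
quintic del Pezzo surface. Write $Z$ for the cycle of $C$. In the appropriate
products of Grassmannians and the Chow variety, we form the closures
\begin{equation*}
\Sigma_- = \overline{\{(P,I)\}}, \qquad \Sigma_2 = \overline{\{I\}}, \qquad
\Sigma_+ = \overline{\{(I,Z)\}}, \qquad \Sigma_\infty = \overline{\{Z\}}.
\end{equation*}
The group $\SL_6$ acts on them and on their normalizations, which we mark by a
superscript $\nu$. We want to compare the quotients with the log canonical
models
\begin{equation*}
\Mbar{6}(\alpha) = \Proj \bigoplus_m H^0\big(\Mbar{6},\, m(K_{\Mbar{6}} +
\alpha\delta)\big), \qquad K_{\Mbar{6}} + \alpha\delta = 13\lambda -
(2-\alpha)\delta.
\end{equation*}
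Here and below, $\alpha$ is rational and $m$ is sufficiently divisible.

These models are known for $\alpha > 2/3 - \varepsilon$ (see \cite{HH,AFS}). At
the other end, M\"uller \cite{Muller} showed that $\Mbar{6}(16/47)$ is a point,
and that for $16/47 < \alpha \leq 35/102$ one gets the space of quadric
sections of the smooth quintic del Pezzo surface modulo $S_5$. Fedorchuk
\cite{Fedorchuk} went a step further by a variation of GIT for syzygy points,
of which our use of $\Sigma_-$ is a variant. He also raised the possibility
that only quadric sections of del Pezzo surfaces occur in all of his quotients.
The best result so far is due to Zhao \cite{Zhao2}. For $0 < c \leq 11/52$ he
identifies $\Mbar{6}\big(\frac{32-19c}{94-68c}\big)$ with the K-moduli space of
quintic del Pezzo pairs $(S, cC)$, which covers
$\alpha \leq 97/276 \approx 0.351$. The identification stops there, because the
K-moduli space then acquires a divisor lying over the trigonal locus
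\cite{Zhao1}.

Our main result, Theorem \ref{thm:main}, is that
\begin{equation}
\label{eq:main}
\Mbar{6}(\alpha) \cong
\begin{cases}
\Sigma_-^\nu \git_{\O(9-24\alpha,\, 47\alpha-16)} \SL_6
 & \text{for } 16/47 < \alpha < 3/8,\\
\Sigma_2^\nu \git \SL_6 & \text{for } \alpha = 3/8,\\
\Sigma_+^\nu \git_{\O(13-26\alpha,\, 24\alpha-9)} \SL_6
 & \text{for } 3/8 < \alpha < 1/2,\\
\Sigma_\infty^\nu \git \SL_6 & \text{for } \alpha = 1/2.
\end{cases}
\end{equation}
In the two open intervals, the semistable locus is a smooth open subset of the
Hilbert scheme, so these models are moduli spaces of curves. No larger $\alpha$
can be reached with canonically embedded curves (Remark \ref{rem:sharp}). The
pattern is the one found in genus $4$ by Casalaina-Martin, Jensen and Laza
\cite{CMJL}. In genus $6$ the curves are not complete intersections, and the
difficulty is to control the boundary of $\Sigma_\pm$.

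Section \ref{sec:linearizations} computes the classes of the linearizations. In
Section \ref{sec:del-pezzo} we show that the skew symmetry of the syzygy matrix
survives in a semistable limit in $\Sigma_-$, and deduce that such a limit lies
on a del Pezzo surface with Du Val singularities. Section \ref{sec:canonical}
treats $\Sigma_+$, where no such surface is available. There we study the
minimal subcurves of a limit on which $\O(1)$ is special, and prove that
semistable limits are arithmetically Gorenstein. They may be non-reduced, but
we see in Section \ref{sec:deformations} that they are unobstructed. The
isomorphisms \eqref{eq:main} follow in Section \ref{sec:models}.

Finally, Section \ref{sec:walls} shows that between $16/47$ and $3/8$ the model
changes exactly at
\begin{equation}
\label{eq:walls}
\alpha_n = \frac{3n+32}{8n+94}, \qquad
n \in \{1,\,2,\,3,\,4,\,5,\,6,\,7,\,8,\,10,\,12,\,20\}.
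\end{equation}
The first five of these are the critical values of \cite{Zhao2}, where
$\alpha_2 = 19/55$ is misprinted as $29/55$. The other six are $25/71$,
$53/150$, $28/79$, $31/87$, $34/95$ and $46/127$. Under $c = n/(2n+15)$ they
correspond to six of the eighteen K-moduli walls beyond $11/52$ found in
\cite{Zhao1}. We do not enumerate the finitely many critical values between
$3/8$ and $1/2$, and we do not treat $\alpha > 1/2$.

\section{Linearizations}
\label{sec:linearizations}

Throughout, a \emph{del Pezzo surface} is an anticanonically embedded quintic
del Pezzo surface in $\P^5$ with at worst Du Val singularities. Its ideal is
generated by the Pfaffians of a skew $5 \times 5$ matrix of linear forms, whose
rows are the syzygies \cite{BE}. These surfaces form a smooth irreducible open
subset of their Hilbert scheme, and their singularities deform independently. A
\emph{canonical curve} is a non-degenerate arithmetically Gorenstein curve
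$C \subseteq \P^5$ of degree $10$ with $\omega_C \cong \O_C(1)$. It may be
reducible or non-reduced. Let $\Hilb$ be the Hilbert scheme containing these
curves, $G \subseteq \Hilb$ the set of quadric sections of del Pezzo surfaces,
and $U \subseteq G$ the set of those that are smooth except for at most one
node.

\begin{lemma}
\label{lem:U}
The set $G$ is smooth and open in $\Hilb$, and $G \setminus U$ has codimension
at least $2$. The stack $\mathcal{U} = [U/\PGL_6]$ is open in $\Mbar{6}$, and
the divisors in its complement are $\Delta_1$, $\Delta_2$ and $\Delta_3$.
\end{lemma}
\begin{proof}
The pairs $(S,C)$ form a $\P^{15}$-bundle over the space of surfaces. It maps
injectively to $\Hilb$, since the linear syzygies of $C$ determine $P$. The
module $I_S/I_S^2$ is maximal Cohen-Macaulay over the Gorenstein coordinate
ring $R_S$ \cite{Herzog}, so $\mathrm{Ext}^1_{R_S}(I_S/I_S^2, R_S) = 0$. Hence
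every homomorphism $I_S \to R_C$ lifts to $R_S$, and the map is surjective on
tangent spaces. It is therefore an open immersion.

On a smooth $S$ the singular quadric sections form an irreducible divisor whose
general member has one node, and on a singular $S$ the general section is
smooth. This gives the codimension, and shows that $\mathcal{U}$ meets
$\Delta_0$. It misses the other $\Delta_i$, as a separating node is a base
point of $\omega_C$. A smooth curve outside $\mathcal{U}$ is hyperelliptic,
trigonal, bielliptic or a plane quintic \cite{AH}, and these loci have
codimension at least $2$.
\end{proof}

Let $L_P$, $L_I$ and $L_Z$ be the bundles $\O(1)$ on the two Grassmannians and
on the Chow variety, with their $\SL_6$-linearizations.

\begin{lemma}
\label{lem:classes}
On $\mathcal{U}$ we have $L_P = \frac{47}{3}\lambda - 2\delta$,
$L_I = 8\lambda - \delta$ and $L_Z = \frac{26}{3}\lambda - \delta$. Hence
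\begin{equation*}
K_{\Mbar{6}} + \alpha\delta = (9-24\alpha) L_P + (47\alpha-16) L_I
= \tfrac12\big((13-26\alpha) L_I + (24\alpha-9) L_Z\big).
\end{equation*}
\end{lemma}
\begin{proof}
The computation is standard (compare \cite{Mumford,Fedorchuk}). Regard $V$ as
the Hodge bundle, and recall that
$c_1(\pi_*\omega^j) = \binom{j}{2}\kappa + \lambda$ with
$\kappa = 12\lambda - \delta$. Then $c_1(I) = \delta - 6\lambda$, and the bundle
$W$ of linear syzygies has $c_1(W) = 3\delta - 21\lambda$ by the sequence
\begin{equation*}
0 \to W \to I \otimes V \to \Sym^3 V \to \pi_*\omega^3 \to 0.
\end{equation*}
The Pfaffian resolution gives $W \cong P^\vee \otimes N$ for a line bundle $N$,
and taking Pfaffians gives $N^2 \cong \det P$. So
$c_1(P) = \frac23 c_1(W) = 2\delta - 14\lambda$. Twisting so that scalars act
trivially, we get $L_P = -c_1(P) + \frac{10}{6}\lambda$,
$L_I = -c_1(I) + \frac{12}{6}\lambda$ and $L_Z = \kappa - \frac{20}{6}\lambda$.
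\end{proof}

\begin{lemma}
\label{lem:extension}
For $\alpha \leq 1/2$, every section of $m(K_{\Mbar{6}} + \alpha\delta)$ over
$\mathcal{U}$ extends to $\Mbar{6}$.
\end{lemma}
\begin{proof}
For $i = 1,2,3$, take a general pencil of plane cubics, of $(2,3)$-curves on
$\P^1 \times \P^1$, or of plane quartics. Attach it at a base point to a fixed
general pointed curve of genus $6-i$. The resulting families $T_i$ cover a
dense subset of $\Delta_i$ and miss $\Delta_j$ for $j \neq 0,i$. They have
\begin{equation*}
(\lambda, \delta_0, \delta_i) = (1,12,-1), \quad (2,20,-1), \quad (3,27,-1),
\end{equation*}
so $T_i \cdot (K_{\Mbar{6}} + \alpha\delta) \leq 0$. Write the divisor of a
non-zero section as $D + \sum_{i \geq 1} k_i\delta_i$, where $D$ is effective
and contains none of these $\Delta_i$. Then $k_i \geq T_i \cdot D \geq 0$.
\end{proof}

We now fix our conventions for the numerical criterion. Give a basis of $V$
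weights $r = (r_0, \dots, r_5)$ with sum $|r|$. Limits under the corresponding
one-parameter subgroup are formed by taking terms of lowest weight. Let $w(P)$
and $w(I)$ be the total weights of the limits of $P$ and $I$. For a curve with
cycle $Z$, the total weight in degree $j$ of the limit of its coordinate ring
is $w(Z) j^2/2 + O(j)$, where $w(Z)$ depends only on $Z$ and is additive
\cite[\S2]{Mumford}. Put
\begin{equation*}
\mu(P) = w(P) - \tfrac53 |r|, \qquad \mu(I) = w(I) - 2|r|, \qquad
\mu(Z) = \tfrac{10}{3}|r| - w(Z).
\end{equation*}
A point is semistable for a positive combination of the bundles if and only if
the same combination of these numbers is $\leq 0$ for all weighted bases. We
will use two more facts from GIT.
\begin{itemize}
\item[(G1)] An unstable point is destabilized by a filtration of $V$ that is
invariant under its stabilizer \cite{Kempf}.
\item[(G2)] If the limit $x_0$ of a point $x$ lies in the orbit of $x$, then
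the basis can be changed, keeping its filtration, so that $x$ is fixed.
\end{itemize}
For (G2), note that the points of the orbit with limit $x_0$ form a
Bia{\l}ynicki-Birula cell. The orbit of $x_0$ under the unipotent group of the
filtration has the same tangent space. It is thus a $\Gm$-stable neighbourhood
of $x_0$ in the cell, and so equals the cell.

For a general curve, $P$ is semistable by (G1), because $V$ is an irreducible
representation of $\Aut(S) = S_5$ \cite{SB}. So are $I$ and $Z$, by \cite{FJ}
and \cite[\S4]{Mumford}. Thus none of the quotients in \eqref{eq:main} is
empty.

\section{Semistable limits of del Pezzo surfaces}
\label{sec:del-pezzo}

\begin{proposition}
\label{prop:del-pezzo}
If $(P,I) \in \Sigma_-$ is semistable for a positive combination of $L_P$ and
$L_I$, then $P$ generates the ideal of a del Pezzo surface.
\end{proposition}
\begin{proof}
For non-negative weights we have $w(I) \geq w(P)$. If they are not all zero,
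it follows that
\begin{equation}
\label{eq:P}
w(P) < 2|r|,
\end{equation}
since otherwise $\mu(P) > 0$ and $\mu(I) \geq 0$. Giving weight $1$ to five
linear forms shows that $P$ cannot be written in five variables. Giving weight
$1$ to a single form shows that no two independent quadrics in $P$ have a
common factor. So every non-zero linear syzygy involves at least three elements
of any basis of $P$.

We first show that $P$ is Pfaffian. Write it as the special fiber of a
saturated lattice $\mathscr{P} \subseteq \Sym^2 V[[t]]$ whose generic fiber
defines a del Pezzo surface. Let $\mathscr{W} \subseteq \mathscr{P} \otimes V$
be the saturated lattice of linear syzygies. Over $\CC((t))$, the skew syzygy
matrix identifies $\mathscr{W}$ with $\mathscr{P}^\vee$. By the elementary
divisor theorem, there are bases $(q_j)$ of $\mathscr{P}$ and
$(\sum_j x_{ij} q_j)$ of $\mathscr{W}$, and integers $a_1 \leq \dots \leq a_5$,
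such that $(t^{a_i} x_{ij})$ is skew. Now set $t = 0$, and let $k$ be the number
of $a_i$ equal to $a_1$. Then $x_{ij} = 0$ for $i \leq k < j$. So
$M = (x_{ij})_{i,j \leq k}$ is a skew matrix whose rows are independent
syzygies among $q_1, \dots, q_k$. In particular $k \geq 4$.

If $M$ had generic rank $2$, its values would form a linear space of
decomposable bivectors. In a suitable basis, such a space lies in
$e_1 \wedge \CC^k$ or in $\bigwedge^2 \langle e_1,e_2,e_3 \rangle$, and the
fourth row would have at most one non-zero entry. So $M$ has generic rank $4$.
Since it has a kernel, $k = 5$, and the vector $(q_j)$ is proportional to the
vector of signed Pfaffians. The factor is constant because the $q_j$ are
coprime. We may thus take $q_j$ to be the Pfaffian omitting the index $j$.

The $x_{ij}$ span $V$. So $P$ defines a linear section
$S = \Gr(2,5) \cap \P^5$, and the map $\bigwedge^2 \CC^5 \to V$,
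$e_i \wedge e_j \mapsto x_{ij}$, has a $4$-dimensional kernel $A$. The
following hold in every basis of $\CC^5$.
\begin{itemize}
\item[(a)] $A$ contains no pencil of decomposable bivectors. Otherwise we may
assume $x_{35} = x_{45} = 0$, and then $x_{34}$ divides $q_1$ and $q_2$.
\item[(b)] $\dim A \cap \bigwedge^2 \langle e_1, \dots, e_4 \rangle \leq 2$.
Otherwise the $x_{ij}$ with $i,j \leq 4$ span at most three dimensions. Giving
them weight $1$ yields $w(P) \geq 6$, against \eqref{eq:P}.
\item[(c)] $A \not\subseteq \langle e_4, e_5 \rangle \wedge \CC^5$. Otherwise
the $x_{i4}$ and $x_{i5}$ span three dimensions. Give this span weight $1$ and
$x_{45}$ weight $2$. Then $|r| \leq 4$ and $w(P) \geq 2+2+2+1+1$, against
\eqref{eq:P}.
\end{itemize}

We claim that the set $\Theta \subseteq \P(A) = \P^3$ of decomposable bivectors
is finite. Suppose it contains an integral curve. As $\Theta$ is cut out by
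quadrics and contains no line, a plane curve in it would be a conic. But a
conic in the Grassmannian lies in some $\bigwedge^2 \CC^4$, contradicting (b).
So the curve is non-degenerate. The quadrics containing it are then irreducible
and span at most three dimensions. Choose the basis of $\CC^5$ such that the
Pl\"ucker quadrics $p_1, \dots, p_l$ are independent on $A$ and the others
vanish, where $1 \leq l \leq 3$. The Pl\"ucker coordinates $u_{ij}$ on $A$
satisfy $\sum_{j \leq l} u_{ij} p_j = 0$ for all $i$, and there is no linear
syzygy between just two of the $p_j$. If $l \leq 2$, all $u_{i1}$ vanish,
contradicting (b). If $l = 3$, then $u_{12} = u_{13} = u_{23} = 0$,
contradicting (c).

At a point where $\P^5$ is not transverse to $\Gr(2,5)$, some hyperplane from
$\Theta$ is tangent to $\Gr(2,5)$. The hyperplane $x_{45} = 0$ is tangent
exactly along the plane where all $x_{i4}$ and $x_{i5}$ vanish. Suppose this
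plane shared a line with $\P^5$. Then $q_1,q_2,q_3$ would vanish doubly along
the line and $q_4,q_5$ would vanish on it. Giving its four equations weight $1$
would yield $w(P) \geq 8$, against \eqref{eq:P}. So the intersection is
transverse outside a finite set. Hence $S$ is a normal arithmetically
Gorenstein quintic surface with $\omega_S \cong \O_S(-1)$. Such a surface has
Du Val singularities or is a cone \cite{HW}, and a cone is defined in five
variables.
\end{proof}

\section{Semistable limits of canonical curves}
\label{sec:canonical}

In this section and the next, $(I,Z) \in \Sigma_+$ is semistable for a fixed
positive combination of $L_I$ and $L_Z$. Let $\Bs(I)$ be the scheme defined by
$I$. The support of $Z$ is connected.

For a linear subspace $\Lambda$ of dimension $k$, let $d_\Lambda$ be the degree
of the part of $Z$ supported in $\Lambda$. On the normalization of any other
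component, the equations of $\Lambda$ have a base divisor. Let $e_\Lambda$ be
the sum of the degrees of these divisors, counted with the multiplicities of
the components. For a point $p$ this is $\mult_p Z$. Give the equations of
$\Lambda$ weight $1$ and the remaining coordinates weight $0$. The limit of $Z$
then consists of the part in $\Lambda$, the projection of the rest to the
complementary subspace, and $e_\Lambda$ lines. These lines join the base points
to their images under the projection. Hence
$w(Z) = 2(10 - d_\Lambda - e_\Lambda) + e_\Lambda$, and
\begin{equation}
\label{eq:subspace}
\mu(Z) = 2d_\Lambda + e_\Lambda - \tfrac{10}{3}(k+1), \qquad
\mu(I) = a_\Lambda + b_\Lambda - 2(5-k),
\end{equation}
where $a_\Lambda = \dim I \cap I_\Lambda$ and
$b_\Lambda = \dim I \cap I_\Lambda^2$.

\begin{lemma}
\label{lem:bounds}
The following hold.
\begin{itemize}
\item[(i)] If $\dim T_p \Bs(I) \geq 3$, then $\mult_p Z \leq 3$.
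\item[(ii)] If $\Lambda \subseteq \Bs(I)$ is a line with $b_\Lambda \geq 2$,
then $2d_\Lambda + e_\Lambda \leq 6$.
\item[(iii)] If $\Lambda \subseteq \Bs(I)$ is a plane, then
$2d_\Lambda + e_\Lambda \leq 10$ and $d_\Lambda \leq 4$. If the first
inequality is an equality, then $\mu(I) = \mu(Z) = 0$ and $b_\Lambda = 0$.
\item[(iv)] If $k = 3$ and $\dim I|_\Lambda \leq 2$, then
$2d_\Lambda + e_\Lambda \leq 13$.
\item[(v)] If $k = 4$ and $\dim I|_\Lambda \leq 4$, then $d_\Lambda \leq 6$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case $\mu(I) \geq 0$ by \eqref{eq:subspace}, so $\mu(Z) \leq 0$. In (i)
we use $b_p = 1 + \dim T_p \Bs(I)$. In (iii), connectedness gives
$e_\Lambda \geq 1$ when $0 < d_\Lambda < 10$. In (v) we have
$e_\Lambda = 10 - d_\Lambda$.
\end{proof}

Take any flat family in $\P^5$ over a smooth pointed curve, with parameter $t$,
whose fibers for $t \neq 0$ are smooth canonical curves and whose limit in
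$\Sigma_+$ is $(I,Z)$. Let $\X$ be the $S_2$-ification of the total space and
$X$ its central fiber. Then $X$ is a connected Cohen-Macaulay curve with
$\chi(\O_X) = -5$. It has a finite map to $\Bs(I) \subseteq \P^5$ with image
cycle $Z$, which is an embedding away from finitely many points of $\P^5$. Let
$L$ be the pullback of $\O(1)$.

By a \emph{subcurve} we mean a closed subscheme $Y \subseteq X$ of pure
dimension $1$ without embedded points, and we write $p_a(Y) = 1 - \chi(\O_Y)$.
If no component of $Y$ maps into $\Lambda$, then the preimage $Y \cap \Lambda$
has length at most $e_\Lambda$. Indeed, in a Cohen-Macaulay ring the colength
of an ideal is at most its multiplicity. We call $Y$ \emph{special} if
$H^1(L_Y) \neq 0$. By semicontinuity $X$ is special, so it contains a minimal
special subcurve. The next lemma applies to such a subcurve the classical
self-association of hyperplane sections of canonical curves (see \cite{EP}).

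\begin{lemma}
\label{lem:minimal}
Let $Y$ be a minimal special subcurve of degree $d$, whose scheme-theoretic
image spans a $\P^k$. Let $\Gamma$ be a general hyperplane section of $Y$.
Dividing by a general linear form, map $V$ to $A = H^0(\O_\Gamma)$, with image
$W \ni 1$.
\begin{itemize}
\item[(a)] We have $h^0(\O_Y) = 1$ and $\dim W = k \geq 2$, and $\Gamma$ is
curvilinear.
\item[(b)] There is a functional $\tau$ on $A$ such that the form $\tau(fg)$ is
non-degenerate and $W$ is isotropic. In particular $d \geq 2k$.
\item[(c)] If $d = 2k$, then $L_Y \cong \omega_Y$ and $V \to H^0(L_Y)$ is onto.
\end{itemize}
\end{lemma}
\begin{proof}
By duality there is a non-zero map $\phi\colon L_Y \to \omega_Y$. The image of
any such map is the restriction of $L$ to a special subcurve. So every such map
is injective, hence generically bijective. Applying this to $f\phi$ for
$f \in H^0(\O_Y)$ shows that $H^0(\O_Y)$ is a domain, so it equals $\CC$. The
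kernel of $H^0(L_Y) \to A$ therefore has dimension $1$, and $\dim W = k$. If
$k = 1$, then $Y$ is a line, which is not special.

Let $\tau$ be the connecting map $A \cong H^0(L^2|_\Gamma) \to H^1(L_Y)$
followed by $H^1(\phi)$ and the trace. Since $\phi$ is an isomorphism along
$\Gamma$, it identifies $A$ with the dualizing module of $\Gamma$ and $\tau$
with its trace. So $\tau(fg)$ is non-degenerate and $\Gamma$ is Gorenstein. As
$\tau$ kills $H^0(L_Y^2)$, the image of $H^0(L_Y)$ is isotropic. This proves
(b). A Gorenstein point that is not curvilinear has length at least $4$. The
tangent space of $Y$ at such a point would have dimension at least $3$,
contradicting Lemma \ref{lem:bounds}(i). This proves (a).

If $d = 2k$, then $W = W^\perp$, so $W$ is the whole image of $H^0(L_Y)$.
Suppose $\phi'\colon L_Y \to \omega_Y$ is independent of $\phi$, and consider
the rational function $f = \phi'/\phi$. For each constant $c$ the map
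$\phi' - c\phi$ is injective, so $f$ is non-constant on every component of
$Y_{\mathrm{red}}$. Since $Y$ is generically planar, on a dense open set the
subschemes of length $2$ on which $f$ is constant form a family of dimension at
most $1$. A general hyperplane contains none of them, so $f$ generates the
algebra $A$. But (b) for $\phi'$ gives $\tau(fW^2) = 0$, so $fW \subseteq W$
and $W = A$, which is absurd. Hence $h^1(L_Y) = 1$. Then
$\chi(L_Y) = k = \chi(\omega_Y)$, and $\phi$ is an isomorphism.
\end{proof}

\begin{lemma}
\label{lem:secant}
If the general section $\Gamma$ in Lemma \ref{lem:minimal} has a collinear
subscheme of length $j \geq 4$, then $j = 4$ and the image of $Y$ contains a
plane quartic.
\end{lemma}
\begin{proof}
Since $\Gamma$ has finitely many subschemes, we can choose the collinear one in
a family over an irreducible generically finite cover of the dual $\P^5$. The
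lines spanned move in a family of dimension at least $2$, and sweep out an
irreducible variety $T \subseteq \Bs(I)$. If $T$ is a surface, it is a plane
meeting the image of $Y$ in a curve of degree at least $j$. We then conclude by
Lemma \ref{lem:bounds}(iii).

Suppose $\dim T \geq 3$. By Lemma \ref{lem:bounds}(i), the support of the
subscheme contains two points $p \neq q$. Let $B_1$ and $B_2$ be the reduced
components on which they move. Containing two given points imposes two
conditions on a hyperplane, so $(p,q)$ is general in $B_1 \times B_2$ and $T$
is the join of $B_1$ and $B_2$. If the support has a third point, move the
hyperplane in a general pencil through that point. Differentiating the
collinearity relation shows that the tangent lines to $B_1$ at $p$ and to $B_2$
at $q$ are coplanar. If there is no third point, the subscheme is non-reduced,
say at $q$. Then the embedded tangent plane of $Y$ at $q$ contains the general
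point $p$ of $B_1$, so it contains both tangent lines. In either case
Terracini's lemma gives $\dim T \leq 2$, a contradiction.
\end{proof}

The following two lemmas express obstructions to smoothing $X$.

\begin{lemma}
\label{lem:residue}
Suppose $X$ is a union of two subcurves $X_1$ and $X_2$ that meet only at a
point $p$. If $X_2$ is smooth at $p$ and some $s \in V$ has a simple zero at $p$
on $X_2$, then $\deg X_2 \neq 2p_a(X_2)$.
\end{lemma}
\begin{proof}
Identify $L$ with the relative canonical bundle for $t \neq 0$. A general
$s_0 \in V$ then gives holomorphic forms $\eta_t$ on the smooth fibers. After
multiplying by a power of $t$, they converge on a punctured neighbourhood of
$p$ in $X_2$ to a non-zero meromorphic form $\eta_0$. Take a small circle
$\gamma$ around $p$ in $X_2$. Near $\gamma$ the family is analytically a
product. Cut it there, keep the side of $X_2 \setminus \{p\}$, and glue in a
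constant family of discs. This gives a proper flat smoothing of $X_2$. On its
general fiber, $\eta_t$ has $\deg X_2$ zeros outside the disc, and winding
number $\ord_p \eta_0$ along $\gamma$. Hence
\begin{equation*}
\deg X_2 + \ord_p \eta_0 = 2p_a(X_2) - 2.
\end{equation*}
If $\deg X_2 = 2p_a(X_2)$, then $(s/s_0)\eta_0$ has a simple pole at $p$. But
$\gamma$ bounds in the smooth fibers of $\X$, so
$\int_\gamma (s/s_0)\eta_t = 0$ for $t \neq 0$. Letting $t \to 0$ gives a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:lifting}
Suppose a subcurve $Y$ is embedded as a quartic in a plane $\Lambda$. Let $Y'$
be the subcurve formed by the components not in $\Lambda$, and let
$D = Y \cap Y'$. Then $Y' \cap \Lambda$ has length $2$ and the same support as
$D$. Moreover, $\Lambda$ has equations $y_0,y_1,y_2$ such that on $Y'$ the
functions $y_1/y_0$ and $y_2/y_0$ are regular near $D$ and vanish on $D$.
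\end{lemma}
\begin{proof}
By Lemma \ref{lem:bounds}(iii), $X = Y \cup Y'$, and $Y' \cap \Lambda$ has
length at most $2$. It contains $D \neq \emptyset$. If the length is $2$, then
its ideal in $Y'$ is invertible, because colength and multiplicity agree. So
the claim is clear if $D$ is a reduced point at which $Y' \cap \Lambda$ has
length $2$. In all other cases $Y' \cap \Lambda$ equals $D$ near $D$. Any
equations $y_j$ of $\Lambda$ then generate
$\I_Y \otimes L \cong \I_{D/Y'} \otimes L$ there.

Let $k \geq 1$ be maximal such that $Y$ extends to a closed subscheme $\Y$ of
$\{t^k = 0\} \subseteq \X$ that is flat over $\CC[t]/(t^k)$. It exists, since
otherwise the relative Hilbert scheme would provide a subcurve of degree $4$ in
a smooth fiber. As $V \to H^0(L_Y)$ is onto, $V$ generates $H^0(\Y, L)$ over
$\CC[t]$. So the $y_j$ lift to forms $\tilde y_j \in V[t]$ that vanish on $\Y$.

The ideal $\J$ of $\Y$ equals $(t^k)$ along $Y \setminus D$. Thus
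$\beta(g) = (g/t^k)|_Y$ defines a map from $\J$ to the sheaf $\mathcal{K}_Y$ of
rational functions on $Y$. By flatness $\I_Y = \J/(t\J + (t^k))$, so $\beta$
induces a map
\begin{equation*}
\bar\beta\colon \I_Y \to \mathcal{K}_Y/\O_Y.
\end{equation*}
It is not zero, since otherwise $\ker\beta$ would define a flat extension of
$Y$ over $\CC[t]/(t^{k+1})$. Its image is killed by the ideal of $D$, because
$\I_{Y'}\I_Y = 0$. Twisting by $L$ and using $L_Y \cong \omega_Y$, we get a
non-zero map
\begin{equation*}
\I_Y \otimes L \to \omega_D = \Hom_\CC(\O_D, \CC).
\end{equation*}
It sends $y_j$ to the polar part of the rational section
$(\tilde y_j/t^k)|_Y$ of $\omega_Y$. By the residue theorem, this functional
kills the constants. The $y_j$ are not all sent to zero, so $D$ has length $2$.
The functionals killing the constants then form a line, spanned by a generator
of $\omega_D$. Hence the map induces an isomorphism
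$\I_{D/Y'} \otimes L \otimes \O_D \cong \omega_D$, and it remains to choose
$y_1$ and $y_2$ in its kernel.
\end{proof}

\begin{lemma}
\label{lem:quartic}
If $(I,Z)$ is polystable, no subcurve $Y$ is embedded as a quartic in a plane
$\Lambda$.
\end{lemma}
\begin{proof}
Suppose there is one, and keep the notation of Lemma \ref{lem:lifting}. Then
$d_\Lambda = 4$ and $e_\Lambda = 2$. By Lemma \ref{lem:bounds}(iii), the limit
of $(I,Z)$ with respect to $\Lambda$ is semistable, so it lies in the same
orbit. By (G2) there are coordinates $x_0,x_1,x_2$ of weight $0$, completing
the $y_j$, for which $(I,Z)$ is its own limit. With $\Lambda'' = \{x_i = 0\}$,
we get
\begin{equation*}
I \subseteq \langle x_i y_j \rangle, \qquad Z = Y + \ell_1 + \ell_2 + Z'',
\end{equation*}
where $Z''$ is a cycle of degree $4$ in $\Lambda''$ and the $\ell_i$ are lines
joining the two planes. By Lemma \ref{lem:lifting}, both lines meet $\Lambda''$
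at the point $q = \{y_1 = y_2 = 0\}$. It lies on $Z''$ by connectedness. As
$\Bs(I)$ contains $\Lambda''$ and $\ell_1$, Lemma \ref{lem:bounds}(i) shows
that $\mult_q Z'' = 1$. In particular, the support of $Z''$ spans $\Lambda''$.

Write $X = Y \cup R \cup Y''$, where $R$ and $Y''$ have cycles
$\ell_1 + \ell_2$ and $Z''$. Then $Y''$ is smooth and embedded near $q$, and
meets the rest only there. Let $l$ and $l''$ be the lengths of $D = Y \cap R$
and $Y'' \cap R$. These are subschemes of length at most $2$ in disjoint
planes, so $h^0(L_R) \geq l + l''$. By Lemma \ref{lem:minimal}, $R$ is not
special. From $\chi(L) = 5$ and $\chi(L_Y) = 2$ we obtain
\begin{equation}
\label{eq:chi}
5 - p_a(Y'') = \chi(L_{Y''}) = 3 + l + l'' - h^0(L_R) \leq 3.
\end{equation}
Lemma \ref{lem:residue} excludes $p_a(Y'') = 2$. So
$\chi(L_{Y''}) \leq 2 < h^0(L_{Y''})$, and $Y''$ is special. By Lemma
\ref{lem:minimal} it has genus $3$ and maps into a plane, so it is embedded as
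a quartic in $\Lambda''$.

The situation is now symmetric. Hence both lines meet $\Lambda$ at one smooth
point $p$ of $Y$, and $\ell_1 = \ell_2 =: \ell$. If $l = l'' = 1$, then
\eqref{eq:chi} gives $\chi(L_R) = h^0(L_R) = 3$, so $R$ is embedded as a plane
double line. By Lemma \ref{lem:lifting} it meets both $\Lambda$ and $\Lambda''$
in length $2$. Its plane would then meet two disjoint planes in lines, which is
impossible. By symmetry we may thus assume $l = 2$.

Choose the coordinates so that $x_1$ and $x_2$ vanish at $p$, and so that
$x_2 = 0$ and $y_2 = 0$ are the tangent lines to $Y$ at $p$ and to $Y''$ at
$q$. Take a quadric $\sum c_{ij} x_i y_j \in I$, divide it by $y_0$ on $R$, and
restrict to $D$. Lemma \ref{lem:lifting} shows that $\sum c_{i0} x_i$ vanishes
on $D$, so $c_{00} = c_{10} = 0$. Now give $x_i$ and $y_i$ the weight $i$, so
that $|r| = 6$. The seven remaining monomials have weights $1,2,2,2,3,3,4$.
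Hence $w(I) \geq 13$ and $\mu(I) > 0$. On the other hand $w(\ell) = 0$. The
equation $F$ of $Y$ has lowest weight $w(F) \geq 2$, so
$w(Y) = 4 \cdot 3 - w(F) \leq 10$, and likewise $w(Y'') \leq 10$. Thus
$\mu(Z) \geq 0$, contradicting semistability.
\end{proof}

\begin{proposition}
\label{prop:canonical}
The flat limit in $\P^5$ of any family as above is a canonical curve $C$ with
locally planar singularities, and $I$ is the space of quadrics containing $C$.
\end{proposition}
\begin{proof}
Consider the closure of the graph of $U \to \Sigma_+$ in
$\Hilb \times \Sigma_+$. It is proper over $\Sigma_+$, and being a canonical
curve is an open condition. So the points of $\Sigma_+$ over which only
canonical curves lie form an invariant open set. We may therefore assume that
$(I,Z)$ is polystable. Let $Y$ be a minimal special subcurve with span
$\Lambda = \P^k$, and use the notation of Lemma \ref{lem:minimal}.

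If $k = 2$, then $d \geq 4$, so $\Lambda \subseteq \Bs(I)$ and $d = 4$. Then $Y$
has genus $3$ and is embedded as a plane quartic, against Lemma
\ref{lem:quartic}.

If $k = 3$, then $d \geq 6$. A net of quadrics in $\Lambda$ whose base scheme
contains a curve of degree more than $4$ has a fixed plane, and its base scheme
is this plane outside one point. So $\dim I|_\Lambda \leq 2$, and Lemma
\ref{lem:bounds}(iv) gives $d = d_\Lambda = 6$ and $e_\Lambda = 1$. Thus $Y$ has
genus $4$. The complementary subcurve $X_2$ meets it in one reduced point, at
which $X_2$ is smooth and transverse to $\Lambda$. Then $X_2$ has degree $4$
and genus $2$, against Lemma \ref{lem:residue}.

If $k = 4$, then $d \geq 8$, so $\dim I|_\Lambda \geq 5$ by Lemma
\ref{lem:bounds}(v). These quadrics stay independent on a general hyperplane,
because $Y$ spans $\Lambda$. So $\dim W^2 \leq 5$. By Macaulay's bound for its
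first difference, the Hilbert function of $\Gamma$ is $j+3$ in the degrees
$1 \leq j \leq d-3$. Its growth from degree $3$ to degree $4$ is maximal. By
Gotzmann's persistence theorem \cite{Gotzmann}, the cubics through $\Gamma$
therefore define a scheme with Hilbert polynomial $j+3$. This scheme contains a
line with colength $2$. The line meets $\Gamma$ in length at least
$d - 2 \geq 6$, against Lemma \ref{lem:secant}.

Hence $k = 5$, so $Y = X$, $L \cong \omega_X$ and $V = H^0(\omega_X)$. We claim
that $\dim W^2 = 9$. Otherwise the subalgebra
\begin{equation*}
(W^2)^\perp = \{ f \in A \mid fW \subseteq W \}
\end{equation*}
has dimension at least $2$. It then contains a non-trivial idempotent or a
non-zero element of square zero, hence an $f \neq 0$ with $\dim fW \leq 2$. The
functional $\tau(f\,\cdot\,)$ gives a non-degenerate form on $A/\Ann(f)$. The
image of $W$ in this algebra is isotropic of dimension $\dim fW$, and it
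generates the algebra. So $\dim fW = 2$, and $\Ann(f)$ defines a collinear
subscheme of length at least $4$.

By Lemma \ref{lem:secant}, some subcurve $X_1$ maps birationally onto a quartic
in a plane $\Lambda_1$. By Lemma \ref{lem:bounds}(iii), the complementary
subcurve $X_2$ has no component in $\Lambda_1$, and $D = X_1 \cap X_2$ has
length at most $2$. The sequence
\begin{equation*}
0 \to \omega_{X_1} \oplus \omega_{X_2} \to \omega_X \to \omega_X|_D \to 0
\end{equation*}
shows that $V \to H^0(\omega_X|_D)$ is not onto, since $h^1(\omega_X) = 1$. So
$D$ has length $2$ and maps to a reduced point $p$, whose equations are
$H^0(\omega_{X_1}) \oplus H^0(\omega_{X_2})$. Both $X_i$ then contribute at
least $2$ to $\mult_p Z$, and their spans meet only at $p$. Since $\Bs(I)$
contains $\Lambda_1$ and the image of $X_2$, this contradicts Lemma
\ref{lem:bounds}(i). The claim follows.

The ring $\bigoplus H^0(\omega_X^j)$ has dimensions $1, 6, 15, 25, \dots$
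Modulo a general linear form, its pieces embed in $A$ and have dimensions
$1, 5, 9, 10, 10, \dots$ These are the dimensions of the spaces $W^j$, which
increase strictly until they fill $A$. So the ring is generated by $V$, and $X$
is embedded as a canonical curve. It equals the flat limit and lies on exactly
six quadrics. Finally, a Gorenstein curve singularity that is not planar has
multiplicity at least $4$, which Lemma \ref{lem:bounds}(i) excludes for every
semistable $(I,Z)$.
\end{proof}

\section{Deformations of semistable curves}
\label{sec:deformations}

Let $C$ be a curve as in Proposition \ref{prop:canonical}. Its multiple
components could give rise to obstructions, and the following bound rules this
out.

\begin{lemma}
\label{lem:multiple}
If $B$ is an integral curve that has multiplicity $m \geq 2$ in $C$, then the
rank $2$ bundle $\Omega_C|_B$ has degree at most $0$.
\end{lemma}
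\begin{proof}
Let $b$ and $h$ be the degree and arithmetic genus of $B$. Let $F$ be the
subcurve formed by the other components, and $\epsilon$ the length of
$B \cap F$. Since $C$ is locally planar, $\N = \I_B/\I_B^2$ is invertible on
$B$, and
\begin{equation*}
\Ann(\I_B) = \I_B^{m-1}\I_F \cong \N^{m-1}(-B \cap F).
\end{equation*}
From $\omega_B = \omega_C \otimes \Ann(\I_B)$ we get
$2h-2 = b + (m-1)\deg\N - \epsilon$. As $\det\Omega_C|_B = \N \otimes \omega_B$,
the claim is equivalent to
\begin{equation*}
\epsilon \leq b + 2m(1-h).
\end{equation*}
Let $\Lambda = \P^k$ be the span of $B$. If it contains no component of $F$,
then cutting with a general hyperplane through it gives
$\epsilon \leq 10 - mb$.

For $k = 1$ this suffices unless $m = 2$ and $\epsilon \geq 6$. In that case
$\deg\N \geq 3$, so the kernel of
$N_{B/\P^5}^\vee(2) = \O_B(1)^4 \to \N(2)$ has rank $3$ and negative degree. Its
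summands have degree at most $1$, so it has at most four sections. Since $I$
maps into these sections, $b_\Lambda \geq 2$, against Lemma
\ref{lem:bounds}(ii).

For $k = 2$, Lemma \ref{lem:bounds}(iii) shows that $B$ is a conic and the only
component in $\Lambda$, so $\epsilon \leq 6$. For $k = 3$, either
$d_\Lambda = 6$, or $\dim I|_\Lambda \geq 3$ by Lemma \ref{lem:bounds}(iv). In
both cases $B$ is a twisted cubic and the only component in $\Lambda$, so
$\epsilon \leq 4$. For $k \geq 4$ we have $m = 2$. Then either $b = 5$,
$h \leq 1$ and $\epsilon = 0$, or $B$ is a rational normal quartic. The latter
is cut out by quadrics, so $\epsilon \leq 2\deg F = 4$.
\end{proof}

\begin{proposition}
\label{prop:smooth}
The scheme $\Hilb$ is smooth at $C$, and near $C$ the complement of $U$ has
codimension at least $2$.
\end{proposition}
\begin{proof}
By the proof of Lemma \ref{lem:minimal}, a proper special subcurve would give a
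non-zero, non-injective endomorphism of $\omega_C$. So there is none. We claim
that every proper subcurve $Y$ satisfies
\begin{equation}
\label{eq:connected}
\chi(L_Y) > \tfrac12 \deg Y.
\end{equation}
The residual subcurve $Y'$ fits into $0 \to \omega_{Y'} \to L \to L_Y \to 0$,
so the difference of the two sides is the same for $Y$ and $Y'$. If
\eqref{eq:connected} fails, then $h^0(L_Y) + h^0(L_{Y'}) \leq 5$. So one of them
is a line and the other a plane curve of degree $9$, which is special. This
proves the claim.

Let $N$ be the normal bundle of $C$, and $T^1$ the cokernel of
$T_{\P^5}|_C \to N$. Let $C' = C - C_{\mathrm{red}}$, which may be empty. It is
the one-dimensional part of the Jacobian scheme of $C$. Put $T = T^1|_{C'}$ and
$N' = \ker(N \to T)$. By duality and the Euler sequence,
\begin{equation*}
H^1(T_{\P^5}|_C) = H^0(\Omega_{\P^5}(1)|_C)^\vee = 0.
\end{equation*}
The map $T_{\P^5}|_C \to N'$ has finite cokernel, so $H^1(N') = 0$.

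The exact sequence of vector bundles
\begin{equation*}
0 \to T^\vee \to N^\vee|_{C'} \to \Omega_{\P^5}|_{C'} \to \Omega_C|_{C'} \to 0
\end{equation*}
gives $T \cong L \otimes (\det\Omega_C|_{C'})^{-1}$. If $H^1(T) \neq 0$, there
is an injection $T|_Y \to \omega_Y$ for some subcurve $Y \subseteq C'$. Lemma
\ref{lem:multiple} then gives
\begin{equation*}
\chi(L_Y) \leq \chi(T|_Y) \leq \chi(\omega_Y) = \deg Y - \chi(L_Y),
\end{equation*}
against \eqref{eq:connected}. Hence $H^1(N) = 0$, and $\Hilb$ is smooth at $C$.
In particular, all nearby curves are again as in Proposition
\ref{prop:canonical}.

Now let $C$ be general in a component of the non-reduced locus. Near a general
point of a multiple component of $C$, the family over this locus is
analytically the constant family $y^m = 0$. So the tangent space of the locus
lies in $H^0(N')$. This has codimension $h^0(T) \geq \chi(L_{C'}) \geq 2$ in
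$H^0(N)$.

If $C$ is reduced, then $H^0(N) \to H^0(T^1)$ is onto, because
$H^1(T_{\P^5}|_C) = 0$. So $\Hilb$ is versal for the planar singularities of
$C$, and outside codimension $2$ the nearby curves are smooth or have a single
node. These are irreducible stable curves, and we conclude by Lemma
\ref{lem:U}.
\end{proof}

\section{The log canonical models}
\label{sec:models}

\begin{theorem}
\label{thm:main}
For $16/47 < \alpha \leq 1/2$, the model $\Mbar{6}(\alpha)$ is the quotient
given in \eqref{eq:main}. If $\alpha \neq 3/8, 1/2$, the semistable locus is a
smooth open subset $U(\alpha) \subseteq \Hilb$. It consists of quadric sections
of del Pezzo surfaces for $\alpha < 3/8$, and of locally planar canonical
curves for $\alpha > 3/8$. Thus $[U(\alpha)/\PGL_6]$ is a smooth open substack
of the stack of all curves, with good moduli space $\Mbar{6}(\alpha)$.
\end{theorem}
\begin{proof}
For $\alpha < 3/8$, let $U(\alpha) \subseteq G$ be the preimage of
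$\Sigma_-^{\mathrm{ss}}$. If the quadrics of a family of del Pezzo surfaces
converge to those of a del Pezzo surface $S$, then the flat limit is contained
in $S$, and hence equal to it. So by Proposition \ref{prop:del-pezzo}, the map
$U(\alpha) \to \Sigma_-^{\mathrm{ss}}$ is proper and bijective.

For $3/8 < \alpha < 1/2$, let $U(\alpha)$ be the set of curves that arise in
Proposition \ref{prop:canonical}. It is smooth and open in $\Hilb$ by
Proposition \ref{prop:smooth}, and it is proper and birational over
$\Sigma_+^{\mathrm{ss}}$. On $\mathcal{U}$, an ample Pl\"ucker bundle of $\Hilb$
is a rational combination of $\lambda$ and $\delta$, hence of $L_I$ and $L_Z$.
This relation extends to $U(\alpha)$ by Proposition \ref{prop:smooth}. As $L_I$
and $L_Z$ are trivial on the fibers, these are finite.

In both cases $U(\alpha)$ is therefore the semistable locus of
$\Sigma_\pm^\nu$, and $U(\alpha) \setminus U$ has codimension at least $2$. Let
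$L_\alpha$ be the linearization from Lemma \ref{lem:classes}. Restriction and
extension give inclusions
\begin{equation*}
H^0(\Sigma_\pm^\nu, mL_\alpha)^{\SL_6} \subseteq H^0(U, mL_\alpha)^{\SL_6}
\subseteq H^0(U(\alpha), mL_\alpha)^{\SL_6}.
\end{equation*}
The outer spaces agree, as both are the sections of the induced ample bundle on
the quotient. The middle one is
$H^0(\Mbar{6}, m(K_{\Mbar{6}} + \alpha\delta))$ by Lemma \ref{lem:extension}.
This proves the theorem in the open intervals.

Now let $\alpha$ be $3/8$ or $1/2$, and work on $\Sigma_-^\nu$ or
$\Sigma_+^\nu$, respectively. Let $s$ be an invariant section of $mL_\alpha$
over $U$. Choose a non-zero invariant section $s'$ for some parameter in the
open interval. For all $j \geq 0$, the product $s^j s'$ belongs to a parameter
in that interval, so it is regular on $\Sigma_\pm^\nu$. Hence $s$ has no pole
along any divisor, and is regular too. Finally, $L_\alpha$ is the pullback of a
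positive multiple of $\O(1)$ under the birational morphism
$\Sigma_-^\nu \to \Sigma_2^\nu$ or $\Sigma_+^\nu \to \Sigma_\infty^\nu$, and
this pullback does not change the sections.
\end{proof}

We call $\alpha$ \emph{critical} if the birational map
$\Mbar{6} \dashrightarrow \Mbar{6}(\alpha')$ is not independent of $\alpha'$ in
any neighbourhood of $\alpha$.

\begin{remark}
\label{rem:sharp}
Both $3/8$ and $1/2$ are critical. For a smooth plane quintic, $I$ is the space
of quadrics through a Veronese surface, which is semistable by (G1), and $Z$ is
stable \cite[\S4]{Mumford}. So plane quintics are stable for
$3/8 < \alpha < 1/2$, and their locus is contracted at $3/8$. The hyperelliptic
locus is contracted at $1/2$, whereas for $\alpha > 1/2$ the map
$\Mbar{6} \dashrightarrow \Mbar{6}(\alpha)$ is an isomorphism on all of
$\mathcal{M}_6$ \cite[Corollary 2]{CLV}. So beyond $1/2$ the models contain the
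moduli of hyperelliptic curves, which have no canonical embedding.
\end{remark}

\section{The critical values below $3/8$}
\label{sec:walls}

Write $\alpha = \alpha_n$ as in \eqref{eq:walls}, now with any rational
$n > 0$. This parameterizes the interval $(16/47,\, 3/8)$, and the
linearization is proportional to $6L_P + nL_I$. Put
$\mu_n = 6\mu(P) + n\mu(I)$. The values of $n$ for which a point is semistable
form an interval, closed in $(0,\infty)$. We call its endpoints \emph{walls}.
There are finitely many walls in all, and at an endpoint there is a weighted
basis for which $\mu_n$ vanishes and becomes positive outside the interval (see
\cite{DH}).

\begin{lemma}
\label{lem:critical}
The value $\alpha_n$ is critical if and only if $n$ is a wall.
\end{lemma}
\begin{proof}
Away from the walls, the quotient is locally constant. Conversely, suppose the
models near $\alpha_n$ all equal $M$, and let $\pi\colon U(\alpha_n) \to M$ be
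the quotient map. As $M$ is the log canonical model, the pushforward $A_\alpha$
of $K_{\Mbar{6}} + \alpha\delta$ is ample on $M$ and has the same sections. So
the difference between $L_\alpha$ and $\pi^*A_\alpha$, identified generically,
is an effective $\mathbb{Q}$-divisor on $U(\alpha_n)$. It depends affinely on
$\alpha$ and vanishes at $\alpha_n$, so it is zero. Hence all points of
$U(\alpha_n)$ stay semistable for nearby $\alpha$.
\end{proof}

There are six singular del Pezzo surfaces, one of each of the types $A_1$,
$A_2$, $A_3$, $A_4$, $2A_1$ and $A_1 + A_2$. The automorphism groups of the
first four have rank $1$, and the last two surfaces are toric \cite{CP}. We
describe the first four by linear systems of plane cubics, together with the
weights of a maximal torus in its natural action on $V = H^0(-K_S)$:
\begin{center}
\begin{tabular}{cllc}
type & cubics & $r$ & $|r|$ \\
\hline
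$A_1$ & $\langle xy,\, (x+y)z \rangle \cdot \langle x,y,z \rangle$
 & $(1,1,0,0,0,-1)$ & $1$ \\
$A_2$ & $\langle xy,\, xz-y^2 \rangle \cdot \langle x,y,z \rangle$
 & $(2,1,1,0,0,-1)$ & $3$ \\
$A_3$ & $\langle x^2,\, xz-y^2 \rangle \cdot \langle x,y,z \rangle$
 & $(3,2,1,1,0,-1)$ & $6$ \\
$A_4$ & $\langle z^3,\, xz^2,\, yz^2,\, x^2z,\, xyz,\, y^2z+x^3 \rangle$
 & $(5,3,2,1,0,-1)$ & $10$
\end{tabular}
\end{center}
In each case the coordinate of weight $-1$ is the only one that does not vanish
at the singular point. The toric surfaces have the polygons
\begin{align*}
\Pi_{2A_1} &= \mathrm{conv}\{(1,0),\, (0,1),\, (-1,0),\, (-1,-1),\, (0,-1)\},\\
\Pi_{A_1+A_2} &= \mathrm{conv}\{(-1,-1),\, (1,-1),\, (0,1),\, (-1,0)\},
\end{align*}
whose lattice points add up to $\sigma = (-1,-1)$ and $\sigma = (-1,-2)$.

For a $\Gm$-action on $S$, the total weight on $H^0(-jK_S)$ is a polynomial in
$j$ of degree at most $3$. It vanishes at $0$, and by Serre duality it is odd
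under $j \mapsto -1-j$. So it equals $|r|\, j(j+1)(2j+1)/6$, and
$w(P) = 7|r| - 5|r| = 2|r|$. If the equation of $C$ in $H^0(-2K_S)$ has lowest
weight $q$, it follows that
\begin{equation}
\label{eq:mu}
\mu(P) = \tfrac13 |r|, \qquad \mu_n = 2|r| + nq.
\end{equation}
In the toric case, $\mu_n \leq 0$ therefore holds for all subgroups of the
torus if and only if the Newton polygon of $C$ in $2\Pi$ contains the point
$-2\sigma/n$.

\begin{lemma}
\label{lem:candidates}
Every wall is one of the values of $n$ in \eqref{eq:walls}.
\end{lemma}
\begin{proof}
Passing to the limit at a wall gives a semistable point that is fixed by a
one-parameter subgroup with $\mu_n = 0$ and $\mu(P) \neq 0$. By Proposition
\ref{prop:del-pezzo}, it is a pair $(S,C)$ with $S$ one of the six surfaces. For
type $A_k$, normalize the weights as in the table. Then \eqref{eq:mu} gives
$q \in \{-1,-2\}$, so $n \in \{1,2,3,6,10,12,20\}$.

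In the toric case, $-2\sigma/n$ is a lattice point of $2\Pi$, or it lies on a
segment that joins two such points and crosses the ray $-\mathbb{R}_{>0}\sigma$.
The only lattice point on the ray is $(1,1)$ for type $2A_1$, giving $n = 2$.
The following tables list the endpoints of all crossing segments, for $2A_1$ on
the left and $A_1 + A_2$ on the right, with the resulting $n$:
\begin{equation*}
\begin{array}{c|ccc}
 & (2,0) & (1,0) & (1,-1)\\ \hline
(0,2) & 2 & 3 & 4\\
(0,1) & 3 & 4 & 6\\
(-1,1) & 4 & 6 & -
\end{array}
\quad
\begin{array}{c|cccc}
 & (1,0) & (2,-2) & (1,-1) & (1,-2)\\ \hline
(0,2) & 4 & 4 & 5 & 6\\
(0,1) & 6 & 7 & 8 & 10\\
(-1,1) & 10 & - & - & -
\end{array}
\end{equation*}
All of these values occur in \eqref{eq:walls}.
\end{proof}

To see that the values do occur we need two semistable pairs. We verify their
semistability by the method of Morrison and Swinarski \cite{MS}.

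\begin{lemma}
\label{lem:examples}
The surface of type $A_4$ carries a quadric section through its singular point
that is semistable for $n = 20$. On the surface of type $A_1 + A_2$, the sum of
the monomials $(0,1)$ and $(1,-2)$ of $2\Pi$ defines a section that is
semistable for $n = 10$.
\end{lemma}
\begin{proof}
In the first case, call the cubics in the table $a, \dots, f$. Then $P$ and our
sixth quadric $Q$ are
\begin{equation*}
\langle ad-b^2,\ ae-bc,\ af-c^2-bd,\ be-cd,\ bf-ce-d^2 \rangle, \qquad Q = ef.
\end{equation*}
In the second case, let $a, \dots, f$ correspond to $(-1,-1)$, $(0,-1)$,
$(1,-1)$, $(-1,0)$, $(0,0)$ and $(0,1)$. Then they are
\begin{equation*}
\langle ac-b^2,\ ae-bd,\ be-cd,\ af-de,\ bf-e^2 \rangle, \qquad Q = bc + ef.
\end{equation*}
Each pair is fixed by a $\Gm$ with distinct weights, namely $(5,3,2,1,0,-1)$
and $(-4,-1,2,-3,0,1)$. By (G1) it suffices to test weights on the given basis.
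The six quadrics have no monomial in common, so
\begin{equation*}
\mu_n = (n+6)\,w(P) + n\,w(Q) - (2n+10)|r|,
\end{equation*}
where $w(Q)$ is the lowest weight of a monomial of $Q$, and $w(P)$ is the sum
of the lowest weights of the five generators. The identities
\begin{align*}
(ad)^{12} (b^2) \cdot (bc)^{13} \cdot (af)^{13} \cdot (be)^8 (cd)^5 \cdot
(bf)^2 (ce)^7 (d^2)^4 \cdot (ef)^{10} &= (abcdef)^{25},\\
(ac)^6 (b^2)^2 \cdot (ae)(bd)^7 \cdot (cd)^8 \cdot (af)^8 \cdot
(bf)^3 (e^2)^5 \cdot (bc)(ef)^4 &= (abcdef)^{15}
\end{align*}
give $13w(P) + 10w(Q) \leq 25|r|$ in the first case and
$8w(P) + 5w(Q) \leq 15|r|$ in the second, as required.
\end{proof}

\begin{theorem}
\label{thm:walls}
The critical values in the interval $(16/47,\, 3/8]$ are exactly
\begin{equation*}
\frac{35}{102},\ \frac{19}{55},\ \frac{41}{118},\ \frac{22}{63},\
\frac{47}{134},\ \frac{25}{71},\ \frac{53}{150},\ \frac{28}{79},\
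\frac{31}{87},\ \frac{34}{95},\ \frac{46}{127},\ \frac38.
\end{equation*}
\end{theorem}
\begin{proof}
The first five are critical by \cite{Zhao2}, and the last one by Remark
\ref{rem:sharp}. By Lemmas \ref{lem:critical} and \ref{lem:candidates}, it
remains to show that $6$, $7$, $8$, $10$, $12$ and $20$ are walls.

Suppose the interval of a pair $(S,C)$ has lower endpoint $n_1 > 0$. Take a
weighted basis with $\mu_{n_1} = 0$ and $\mu_n > 0$ for $n < n_1$. Then
$\mu(P) > 0$, and the limit $S_1$ of $S$ is a del Pezzo surface by Proposition
\ref{prop:del-pezzo}. We claim that if $S_1$ has type $A_k$, then so does $S$.
Indeed, by \eqref{eq:mu} the weights are, up to a shift, a positive multiple of
those in the table. So the singularity of $S_1$ is a weighted tangent cone of
$S$ for positive weights. Terms of higher weight do not change an $A_k$
singularity, and the claim follows.

The first pair of Lemma \ref{lem:examples} has $\mu_n = 20 - n$ for the weights
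in the table, so $20$ is a wall. Deform it to a pair in which $S$ has type
$A_3$ and $C$ still passes through the singular point. This pair is semistable
for $n = 20$. It has $q \geq -1$ in \eqref{eq:mu}, so $n_1 \geq 12$. The surface
$S_1$ has type $A_3$ or $A_4$, hence type $A_3$ by the claim. The proof of
Lemma \ref{lem:candidates} then gives $n_1 \in \{6, 12\}$, so $n_1 = 12$.

Now let $S$ have type $A_1 + A_2$. For $n_0 = 6, 7, 8, 10$, let $C$ be defined
by a general combination of the monomials $(i,j) \in 2\Pi$ with
\begin{equation*}
i + j \leq 1, \qquad 3i + 2j \leq 2, \qquad 2i + j \leq 1, \qquad
3i + j \leq 1,
\end{equation*}
respectively. The edge of the Newton polygon where equality holds contains
$-2\sigma/n_0$, so the pair is unstable for $n < n_0$. It is semistable for
$n = 10$, since it specializes to the second pair of Lemma \ref{lem:examples}.
So its interval has a lower endpoint $n_1 \geq n_0$. The surface $S_1$ has type
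$A_1 + A_2$ or $A_4$, hence $S_1 \cong S$ by the claim. By (G2) we may assume
that the one-parameter subgroup lies in $\Aut^0(S) = \mathbb{G}_a \rtimes \Gm^2$.
It is then conjugate into the torus by an element of $\mathbb{G}_a$. This is
the root subgroup of the Demazure root $(0,-1)$, so it adds to a monomial
$(i,j)$ only monomials $(i,j')$ with $j' < j$. The edge above is therefore
unchanged, and $\mu_{n_0} \leq 0$. Hence $n_1 = n_0$.
\end{proof}

\end{document}
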